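\documentclass{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Branching rules for level-zero extremal weight modules of arbitrary dominant weight}
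\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the restriction of a level-zero extremal weight module $V(\lambda)$ from $U_q(\slh_{n+1})$ to $U_q(\slh_n)$ for every dominant weight $\lambda$. It has a finite filtration whose quotients are explicit direct sums of extremal weight modules. It is itself such a direct sum only when $\lambda$ is a multiple of a fundamental weight, the case treated by Nakaoka, and we compute the obstruction as a resultant. In arbitrary untwisted type, we prove that the restriction to the quantum loop algebra of a proper nonempty subdiagram has such a filtration for all $\lambda$ exactly for the pairs $(A_n,A_k)$ and $(C_n,C_k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra and $\widehat{\g}$ its untwisted affinization. Kashiwara \cite{K1} attached to each integral weight $\lambda$ an integrable $U_q(\widehat{\g})$-module $V(\lambda)$, the \textit{extremal weight module}. At level zero its structure was determined in \cite{K2,N1,BN}, and it coincides with the global Weyl module of Chari--Pressley \cite{CP}. This paper concerns the restriction of $V(\lambda)$ to quantum affine algebras of smaller rank.

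Let $n\ge2$, let $\lambda=\sum_{i=1}^n m_i\varpi_i$ be a level-zero dominant weight of $\slh_{n+1}$, and put $m=\sum_i m_i$. Nakaoka \cite{Nk} considered two embeddings $\Psi_\varepsilon:U_q(\slh_n)\to U_q(\slh_{n+1})$ $(\varepsilon=\pm1)$ and the decomposition
\[
\Psi_\varepsilon^*V(\lambda)=M_{0,\varepsilon}\oplus\cdots\oplus M_{m,\varepsilon}.
\]
Here $M_{p,\varepsilon}$ is spanned by the vectors of weight $\lambda-\sum_{i=1}^n k_i\alpha_i+r\delta$ with $k_n=p$. Nakaoka identified $M_{0,\varepsilon}$ and $M_{m,\varepsilon}$, and proved that $\Psi_\varepsilon^*V(\lambda)$ is a direct sum of extremal weight modules when $\lambda=m\varpi_i$. For other $\lambda$ and $0<p<m$, only a graded character was obtained.

There are related results for current algebras. Chari--Loktev \cite{CL} filtered the finite-dimensional local Weyl modules of $\mathfrak{sl}_{n+1}[t]$ by those of $\mathfrak{sl}_n[t]$, and Ravinder \cite{R} did the same for $\mathfrak{sp}_{2n}[t]\supset\mathfrak{sp}_{2n-2}[t]$. Fourier \cite{F} decided, in classical types, when the highest component of a Weyl module restricted to a Levi subalgebra is again a Weyl module.

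We now state our results. Let $\mathcal P(\lambda)$ be the set of $\bp=(p_1,\dots,p_n)\in\Z^n$ with $0\le p_i\le m_i$, and put $|\bp|=\sum_i p_i$. Write $\varpi'_j$ for the level-zero fundamental weights of $\slh_n$. We use two graded vector spaces over $\K=\mathbb Q(q)$, on which $E_i,F_i$ act by zero and in which degree $r$ means weight $r\delta$. The first is $\Lambda_k=\K[t_1^{\pm1},\dots,t_k^{\pm1}]^{\mathfrak S_k}$. The second is a space $G(a,b)$ whose Poincar\'e polynomial is the Gaussian binomial coefficient $\binom{a+b}{a}_u$.

\begin{theorem}[= Theorem \ref{layers}]\label{A}
For all $\lambda$, $p$ and $\varepsilon$, the module $M_{p,\varepsilon}$ has a finite filtration whose quotients, one for each $\bp\in\mathcal P(\lambda)$ with $|\bp|=p$, are
\begin{equation}\label{layer}
V\Bigl(\sum_{j=1}^{n-1}(m_j-p_j+p_{j+1})\varpi'_j\Bigr)\otimes\Lambda_{p_1}\otimes\Lambda_{m_n-p_n}\otimes\bigotimes_{j=1}^{n-1}G(p_{j+1},m_j-p_j).
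\end{equation}
\end{theorem}

In the cases treated in \cite{Nk} there is only one $\bp$, and we recover the isomorphisms found there. In no other case can the filtration be replaced by a direct sum.

\begin{theorem}[= Theorem \ref{split}]\label{B}
The module $M_{p,\varepsilon}$ is a direct sum of extremal weight modules if and only if $p\in\{0,m\}$ or $\lambda$ is a multiple of a fundamental weight. The whole module $\Psi_\varepsilon^*V(\lambda)$ is such a direct sum if and only if $\lambda$ is a multiple of a fundamental weight.
\end{theorem}

We also measure the failure of splitting. For $\varepsilon=-1$, the top weight space of \eqref{layer} is naturally a ring of Laurent polynomials, symmetric in each of certain sets $X_i$ and $X'_i$ of $p_i$ and $m_i-p_i$ variables. Theorem \ref{sing} says that the elements which lift to singular vectors of $V(\lambda)$ are exactly the multiples of
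\begin{equation}\label{res}
\rho_\bp=\prod_{1\le i<j\le n}\ \prod_{x\in X_i}\ \prod_{y\in X'_j}(y-q^{j-i}x).
\end{equation}

Finally, let $\g$ be arbitrary. A subset $J$ of the set $I$ of nodes of $\g$ defines a subalgebra $\U_J$ of the quantum loop algebra.

\begin{theorem}[= Theorem \ref{class}]\label{C}
Let $\emptyset\ne J\subsetneq I$. The restriction of $V(\lambda)$ to $\U_J$ has a finite filtration by direct sums of extremal weight modules for every $\lambda$ if and only if $\g$ is of type $A_n$ and $J$ is connected, or $\g$ is of type $C_n$ and $J=\{k,\dots,n\}$.
\end{theorem}

We do not decide which individual $\lambda$ admit such a filtration for the other pairs, and we settle the splitting question only for $(A_n,A_{n-1})$.

The filtration is the usual one by highest weights, as in \cite{CI}. We bound its quotients by specializing $q$ to $1$, in the manner of \cite{CP}, and applying the theorems of \cite{CL} and \cite{R}. The preprint \cite{R} is needed only in type $C$. The new steps are the freeness of the multiplicity spaces over the endomorphism rings of the smaller extremal weight modules, their identification in type $A$, and the computation of \eqref{res}. Singular vectors in tensor products of Yangian modules were studied earlier by means of lowering operators, for instance in \cite{Mo}; we do not use that method.

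Section 2 collects the known results that we need. Section 3 constructs the filtration in corank one. Section 4 treats $U_q(\slh_n)\subset U_q(\slh_{n+1})$ in detail, and Section 5 proves the classification.

\section{Quantum loop algebras and extremal weight modules}

\subsection{Quantum loop algebras}

Number the nodes $I=\{1,\dots,n\}$ of $\g$ as in Bourbaki, and regard $B_2$ as $C_2$ and $D_3$ as $A_3$. Let $(a_{ij})$, $P$, $P_+$ and $W$ be the Cartan matrix, the weight lattice, the set of dominant weights and the Weyl group of $\g$. Put $q_i=q^{d_i}$, where the $d_i$ are the coprime symmetrizing integers, and $[s]_i=(q_i^s-q_i^{-s})/(q_i-q_i^{-1})$.

The quantum loop algebra $\U$ over $\K$ is obtained from $U_q(\widehat\g)$ by omitting the degree operator and setting the central element equal to $1$. It is $\Z$-graded, and level-zero weight modules of $U_q(\widehat\g)$ are the same as graded weight modules of $\U$. From now on, weights are taken in $P$ and the coefficient of $\delta$ is called the degree.

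By \cite{B}, $\U$ has Drinfeld generators $x^\pm_{i,r}$, $h_{i,s}$, $t_i^{\pm1}$ $(i\in I,\ r\in\Z,\ s\in\Z\setminus\{0\})$. Among their relations are
\begin{equation}\label{dr}
[h_{i,s},x^\pm_{j,r}]=\pm\frac{[sa_{ij}]_i}{s}x^\pm_{j,r+s},\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\psi^+_{i,r+s}-\psi^-_{i,r+s}}{q_i-q_i^{-1}},
\end{equation}
where $\sum_{r}\psi^\pm_{i,\pm r}u^r=t_i^{\pm1}\exp\bigl(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}u^s\bigr)$. We have $\U=\U^-\U^0\U^+$, where $\U^\pm$ is generated by the $x^\pm_{i,r}$ and the commutative algebra $\U^0$ by the $h_{i,s}$ and $t_i^{\pm1}$.

For $J\subset I$, the generators with indices in $J$ generate the quantum loop algebra $\U_J$ of the corresponding semisimple subalgebra $\g_J$. Objects attached to $\g_J$ carry the index $J$, and a weight $\mu\in P$ occurring in them is restricted to $\g_J$. Put $|\mu|_J=\sum_{j\in J}\langle\alpha_j^\vee,\mu\rangle$. A vector is \textit{$J$-singular} if it is killed by all $x^+_{j,r}$ with $j\in J$.

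\subsection{Level-zero extremal weight modules}

Every level-zero extremal weight module is isomorphic to a degree shift of $V(\lambda)=\U u_\lambda$ for some $\lambda=\sum_i m_i\varpi_i\in P_+$. Take $m=\sum_i m_i$ variables $z_1,\dots,z_m$ of degree one. Give each $z_\nu$ a colour $i_\nu\in I$ so that the set $Z_i$ of variables of colour $i$ has $m_i$ elements. Put
\[
\widetilde R=\K[z_1^{\pm1},\dots,z_m^{\pm1}],\qquad R_\lambda=\widetilde R^{\,\prod_i\mathfrak S(Z_i)},\qquad R^+_\lambda=R_\lambda\cap\K[z_1,\dots,z_m].
\]
Let $\F$ be an algebraic closure of the fraction field of $\widetilde R$. Unadorned tensor products with $\F$ or $\widetilde R$ are taken over $R_\lambda$. We write $\pi_s(X)=\sum_{x\in X}x^s$.

Let $W(\varpi_i)_z$ be the finite-dimensional fundamental module on whose highest vector $h_{k,s}$ acts by $\delta_{ik}[s]_iz^s/s$. Put $d(\lambda)=\prod_i(\dim W(\varpi_i)_z)^{m_i}$.

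\begin{theorem}[{\cite[Section 5]{K2}, \cite{CP,N1}, \cite[Section 4]{BN}; see also \cite[Section 4]{CMY}}]\label{known}
\leavevmode
\begin{enumerate}
\item The vector $u_\lambda$ is $I$-singular, and the weights of $V(\lambda)$ lie in the convex hull of $W\lambda$. If $v$ is an $I$-singular vector of weight $\lambda$ in a $\U$-module with finitely many weights, then $u_\lambda\mapsto v$ extends to a homomorphism.
\item The ring $R_\lambda$ acts on $V(\lambda)$ on the right by $\U$-endomorphisms, with $h_{i,s}u_\lambda=\frac{[s]_i}{s}u_\lambda\pi_s(Z_i)$. The weight space $V(\lambda)_\lambda$ is free over $R_\lambda$ on $u_\lambda$.
\item The $R_\lambda$-module $V(\lambda)$ is free of rank $d(\lambda)$, and $V(\lambda)\otimes\F\cong\bigotimes_\nu W(\varpi_{i_\nu})_{z_\nu}$.
\end{enumerate}
\end{theorem}

In types $A$ and $C$, the module $W(\varpi_i)_z$ is irreducible over $U_q(\g)$. Applying the theorem to $\g_J$ gives $V_J(\mu)$, $R_{J,\mu}$, $R^+_{J,\mu}$ and $d_J(\mu)$. For disconnected $J$ we take tensor products over the components. By (1) and (2), $\U_J^0$ acts on $J$-singular vectors of weight $\mu$ through $R_{J,\mu}$.

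\begin{definition}
An \textit{extremal filtration} of a graded $\U_J$-module is a finite filtration by graded submodules in which each quotient is a direct sum of degree shifts of some $V_J(\mu)$.
\end{definition}

\subsection{$\ell$-weights}

An \textit{$\ell$-weight} is a joint eigenvalue of the $h_{i,s}$. The monomial $\prod\sY_{i,a}^{e_{i,a}}$ stands for the eigenvalue $h_{i,s}\mapsto\frac{[s]_i}{s}\sum_a e_{i,a}a^s$, and it has weight $\sum e_{i,a}\varpi_i$. It is \textit{$J$-dominant} if $e_{j,a}\ge0$ for all $j\in J$ and all $a$.

By \cite{FR,FM}, the $\ell$-weights of $W(\varpi_i)_z$ are monomials in the $\sY_{k,a}$ with $a\in q^\Z z$, and $\ell$-weights multiply in tensor products. So the $\ell$-weights of $V(\lambda)\otimes\F$, with multiplicity, are the products $\prod_\nu\gamma_\nu$, where $\gamma_\nu$ is an $\ell$-weight of $W(\varpi_{i_\nu})_{z_\nu}$.

\begin{lemma}\label{dom}
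Let $X$ be a subquotient of the $(\U^0,R_\lambda)$-bimodule $V(\lambda)_\mu$ on which $\U^0_J$ acts through $R_{J,\mu}$. If $\prod_\nu\gamma_\nu$ is an $\ell$-weight of $X\otimes\F$, then every $\gamma_\nu$ is $J$-dominant.
\end{lemma}

\begin{proof}
The $\ell$-weight defines an $\F$-point of $R_{J,\mu}$. So for $j\in J$ the sums $\sum_a e_{j,a}a^s$ are the power sums of a multiset in $\F^\times$, and $e_{j,a}\ge0$ by independence of characters. The sets $q^\Z z_\nu$ are disjoint, so nothing cancels between different $\gamma_\nu$.
\end{proof}

In type $A_n$ put $\sA_{k,a}=\sY_{k,qa}\sY_{k,q^{-1}a}\sY_{k-1,a}^{-1}\sY_{k+1,a}^{-1}$, where $\sY_{0,a}=\sY_{n+1,a}=1$. These monomials are multiplicatively independent.

\begin{theorem}[{\cite{FR,N2}, \cite[Section 3]{MY}}]\label{qchar}
Let $\g$ be of type $A_n$.
\begin{enumerate}
\item The $\ell$-weights of $W(\varpi_i)_z$ have multiplicity one. They are the monomials
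\[
\sY_{i,z}\prod_{(a,b)\in\kappa}\sA^{-1}_{i+b-a,\,q^{a+b-1}z},
\]
where $\kappa$ runs over the Young diagrams with at most $i$ rows and at most $n+1-i$ columns.
\item In a finite-dimensional module, $x^+_{j,r}$ maps the generalized eigenspace of $\gamma$ into the sum of those of the $\gamma\sA_{j,a}$.
\end{enumerate}
\end{theorem}

\subsection{Local Weyl modules over current algebras}

The local Weyl module $W_\loc(\lambda)$ is the graded $\g[t]$-module generated by a vector $w$ of weight $\lambda$ subject to $\mathfrak n^+[t]w=0$, $t\mathfrak h[t]w=0$ and $f_i^{m_i+1}w=0$. The \textit{basic pairs} $(\g,J)$ are
\[
(A_n,\{1,\dots,n-1\})\quad\text{and}\quad(C_n,\{2,\dots,n\})\qquad(n\ge2).
\]

\begin{theorem}[\cite{CL} for type $A$, \cite{R} for type $C$]\label{cl}
\leavevmode
\begin{enumerate}
\item In types $A$ and $C$ we have $\dim W_\loc(\lambda)=d(\lambda)$.
\item For a basic pair, $W_\loc(\lambda)$ has a filtration by $\g_J[t]$-submodules whose quotients are local Weyl modules of $\g_J[t]$.
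\item In type $A$, $W_\loc(\lambda)$ is a $\g[t]$-submodule of an integrable irreducible highest weight $\widehat\g$-module of level one.
\end{enumerate}
\end{theorem}

The copy of $\mathfrak{sp}_{2n-2}$ used in \cite{R} is conjugate to ours under $Sp_{2n}$, so (2) applies to ours. Put
\[
c_\mu=\dim\bigl(W_\loc(\lambda)/\mathfrak n_J^-[t]W_\loc(\lambda)\bigr)_\mu .
\]
Taking $\mathfrak n_J^-[t]$-coinvariants is right exact, and the coinvariants of a local Weyl module of $\g_J[t]$ are its top line. Hence, for a basic pair, (1) and (2) show that $c_\mu=0$ unless $\mu$ is $J$-dominant, and that
\begin{equation}\label{count}
\sum_\mu c_\mu d_J(\mu)\le d(\lambda).
\end{equation}

\section{The $\U_J$-module $V(\lambda)$}

Throughout this section $(\g,J)$ is a basic pair and $\lambda\in P_+$.

\subsection{A lattice in $V(\lambda)$}

Let $\A$ be the localization of $\mathbb Q[q]$ at $(q-1)$. Let $R^+_\A$ be the ring of elements of $R_\lambda^+$ with coefficients in $\A$, and $\mathfrak m$ its ideal generated by $q-1$ and the elements of positive degree. Define $L\subset V(\lambda)$ as the $\A$-span of the vectors
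\[
x^-_{k_1,r_1}\cdots x^-_{k_l,r_l}u_\lambda a\qquad(r_1,\dots,r_l\ge0,\ a\in R^+_\A).
\]
It lies in non-negative degrees, and it is finitely generated over $\A$ in each degree. By \eqref{dr}, it is stable under $x^\pm_{i,r}$ $(r\ge0)$ and $h_{i,s}$ $(s>0)$.

At $q=1$, the Drinfeld relations among these generators become the standard presentation of $\g[t]$ (the classical limit of the Drinfeld presentation of the Yangian). Thus $\overline L=L/L\mathfrak m$ is a $\g[t]$-module. The image of $u_\lambda$ generates it and satisfies the relations of $W_\loc(\lambda)$.

\begin{lemma}\label{lattice}
We have $\overline L\cong W_\loc(\lambda)$. The $R^+_\A$-module $L$ has a homogeneous basis of weight vectors which is also an $R_\lambda$-basis of $V(\lambda)$.
\end{lemma}

\begin{proof}
We first show that $V'=LR_\lambda$ equals $V(\lambda)$. Let $\theta$ be the automorphism of $\U$ that fixes $\U^0$ and sends $x^\pm_{i,r}$ to $x^\pm_{i,r\mp1}$. By Theorem \ref{known}(1), $T(xu_\lambda)=\theta(x)u_\lambda$ defines an $R_\lambda$-linear automorphism of $V(\lambda)$. We have $TV'\subset V'$, and $\bigcup_kT^{-k}V'=V(\lambda)$ because $V(\lambda)=\U^-u_\lambda R_\lambda$. Since $V(\lambda)$ is Noetherian over $R_\lambda$, some $T^{-k}V'$ equals $V(\lambda)$. Hence $V'=V(\lambda)$.

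By Nakayama's lemma, applied degree by degree, homogeneous lifts of a basis of $\overline L$ generate $L$ over $R^+_\A$. So they generate $V(\lambda)$ over $R_\lambda$. Their number is at most $\dim W_\loc(\lambda)=d(\lambda)$, the rank of $V(\lambda)$. Therefore there are exactly $d(\lambda)$ of them and they form a basis.
\end{proof}

\subsection{The filtration}

For $\mu\in P$ put
\[
N_\mu=V(\lambda)_\mu\Big/\sum_{j\in J,\,r\in\Z}x^-_{j,r}V(\lambda)_{\mu+\alpha_j},
\]
and let $N^+_\mu$ be the image of $\K L_\mu$ in $N_\mu$. By \eqref{dr}, $N_\mu$ is a $(\U^0,R_\lambda)$-bimodule, and $N^+_\mu$ is stable under $R^+_\lambda$ and the $h_{i,s}$ with $s>0$.

List the $J$-dominant weights of $V(\lambda)$ as $\mu_1,\mu_2,\dots$, so that $\mu_k>\mu_l$ implies $k<l$. Let $F_k$ be the $\U_J$-submodule generated by the $V(\lambda)_{\mu_l}$ with $l\le k$. These are graded and stable under $\U^0$ and $R_\lambda$. The last one is $V(\lambda)$, since the quotient by it has no $J$-dominant weight.

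\begin{proposition}\label{filt}
For $\mu=\mu_k$, the algebra $\U_J^0$ acts on $N_\mu$ through $R_{J,\mu}$, and
\[
F_k/F_{k-1}\cong V_J(\mu)\otimes_{R_{J,\mu}}N_\mu
\]
as graded $(\U_J,R_\lambda)$-bimodules. The module $N_\mu^+$ has a homogeneous $R_\lambda^+$-basis which is also an $R_\lambda$-basis of $N_\mu$. This basis lifts a homogeneous basis of the $c_\mu$-dimensional space of coinvariants of $W_\loc(\lambda)$ of weight $\mu$. Equality holds in \eqref{count}.
\end{proposition}

\begin{proof}
For $j\in J$, the $J$-dominant $W_J$-conjugate of $\mu+\alpha_j$ is larger than $\mu$. So $\mu+\alpha_j$ is not a weight of $V(\lambda)/F_{k-1}$. Thus $(F_k/F_{k-1})_\mu$ consists of $J$-singular vectors, and $\sum_{j,r}x^-_{j,r}V(\lambda)_{\mu+\alpha_j}\subset F_{k-1}$.

Conversely, for $l<k$ the space $\U_J^0\U_J^+V(\lambda)_{\mu_l}$ has only weights $\ge\mu_l$, and $\mu$ is not one of these. By the triangular decomposition, $(F_{k-1})_\mu$ is contained in that sum. Hence $(F_k/F_{k-1})_\mu=N_\mu$, and Theorem \ref{known} gives a surjection
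\begin{equation}\label{surj}
V_J(\mu)\otimes_{R_{J,\mu}}N_\mu\longrightarrow F_k/F_{k-1}.
\end{equation}
As an $R_\lambda$-module, its source is $N_\mu^{\oplus d_J(\mu)}$.

The reduction modulo $\mathfrak m$ of $L_\mu/\sum_{j\in J,\,r\ge0}x^-_{j,r}L_{\mu+\alpha_j}$ is the space of coinvariants of $\overline L=W_\loc(\lambda)$ of weight $\mu$. By Nakayama's lemma, $c_\mu$ homogeneous lifts of a basis generate $N_\mu^+$ over $R_\lambda^+$. They generate $N_\mu$ over $R_\lambda$ by Lemma \ref{lattice}.

Through \eqref{surj} we obtain $\sum_\mu c_\mu d_J(\mu)$ generators of $V(\lambda)$, adapted to the filtration. By \eqref{count} their number is at most the rank of $V(\lambda)$, so they form a basis. Consequently each composite
\[
R_\lambda^{\oplus c_\mu d_J(\mu)}\longrightarrow N_\mu^{\oplus d_J(\mu)}\longrightarrow F_k/F_{k-1}
\]
is bijective. Both arrows are surjective, so both are bijective. All the assertions follow.
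\end{proof}

\subsection{Freeness of the multiplicity spaces}

The ring $R_{J,\mu}$ need not contain the image of $R_\lambda$, and $N_\mu$ need not be finitely generated over it. So freeness over $R_{J,\mu}$ requires a separate argument.

\begin{proposition}\label{free}
For every $J$-dominant $\mu$, the $R_{J,\mu}$-module $N_\mu$ has a homogeneous basis.
\end{proposition}

\begin{proof}
Put $l=|\mu|_J$. We may assume that $N_\mu\ne0$, and that $l>0$ since otherwise $R_{J,\mu}=\K$.

\textit{Step 1: the support.} In the standard coordinates, the weights of $W(\varpi_i)_z$ have entries in $\{0,1\}$ in type $A$ and in $\{0,\pm1\}$ in type $C$. So each $J$-dominant one $\xi$ satisfies $|\xi|_J\le1$. Let $\prod_\nu\gamma_\nu$ be an $\ell$-weight of $N_\mu\otimes\F$. By Lemma \ref{dom}, each $\gamma_\nu$ contains at most one factor $\sY_{j,a}$ with $j\in J$. Hence the $l$ variables of $R_{J,\mu}$ take the values $q^{e_\nu}z_\nu$, where $e_\nu\in\Z$ and $\nu$ runs over an $l$-element subset $\Sigma$ of $\{1,\dots,m\}$. In particular $k=m-l\ge0$.

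Let $H$ be the image of $R^+_\lambda\otimes_\K R^+_{J,\mu}$ in $\End(N_\mu^+)$. It is finite and torsion-free over $R^+_\lambda$. So, modulo its nilradical, it embeds in a finite product of copies of $\K[z_1,\dots,z_m]$, one for each $\ell$-weight. We call these copies the components.

\textit{Step 2: a free submodule.} Let $C=R^+_{J,\mu}[y_1,\dots,y_k]$ be a polynomial ring, with $y_s$ of degree $s$ acting as $\pi_s(z_1,\dots,z_m)\in R^+_\lambda$. On each component the $z_\nu$ with $\nu\in\Sigma$ are integral over $C$. Then so are the first $k$ power sums of the other $k$ variables, and hence so are those variables. Thus $H$ and $N_\mu^+$ are finite over $C$.

Being free over $R^+_\lambda$, the module $N_\mu^+$ is Cohen--Macaulay of dimension $m$. Since $C$ is a polynomial ring in $m$ variables, $N^+_\mu$ is graded free over $C$. Let $D'\in R^+_{J,\mu}$ be the product of the $l$ variables, and let $D=z_1\cdots z_m$. Then $N'=N_\mu^+[D'^{-1}]\subset N_\mu$ is graded free over $R_{J,\mu}[y_1,\dots,y_k]$, and $N_\mu=\bigcup_{a\ge0}D^{-a}N'$.

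\textit{Step 3: inverting $D$.} Put $Q=N'/DN'$. Its support is covered by the loci in the components on which $z_\nu\ne0$ for all $\nu\in\Sigma$ and $z_{\nu_0}=0$ for some $\nu_0\notin\Sigma$. If $k=0$ there are no such loci. Then $N_\mu=N'$ and we are done.

Let $k>0$. On each locus only $k-1$ variables outside $\Sigma$ remain. So the argument of Step 2 shows that $Q$ is finite over $C'=R_{J,\mu}[y_1,\dots,y_{k-1}]$, a regular ring of dimension $m-1$. Since $D$ is a non-zero-divisor on $N'$, the module $Q$ has depth $m-1$ at every closed point of its support. By the Auslander--Buchsbaum formula, $Q$ is projective over $C'$, hence over $R_{J,\mu}$. Each $D^{-a-1}N'/D^{-a}N'$ is a shift of $Q$. Therefore $N_\mu\cong N'\oplus Q'$ for a countably generated graded projective $R_{J,\mu}$-module $Q'$.

As $\deg y_1=1$, the $R_{J,\mu}$-module $N'$ has basis elements in all large degrees. As $D'$ is a unit of positive degree, $N'$ is isomorphic to the direct sum of countably many copies of every shift of $R_{J,\mu}$. The Eilenberg swindle now gives $N'\oplus Q'\cong N'$.
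\end{proof}

Propositions \ref{filt} and \ref{free} together give the following.

\begin{corollary}\label{basic}
For a basic pair and every $\lambda\in P_+$, the filtration $(F_k)$ is an extremal filtration of the $\U_J$-module $V(\lambda)$. \qed
\end{corollary}

\begin{remark}
Suppose that $c_\mu\ne0$. If $|\mu|_J<m$, the rank of $N_\mu$ over $R_{J,\mu}$ is infinite. If $|\mu|_J=m$, it is $c_\mu\prod_{j\in J}\langle\alpha_j^\vee,\mu\rangle!\big/\prod_i m_i!$. This follows by computing the leading pole of the Hilbert series of $N_\mu^+$ over $R_\lambda^+$ and over $R^+_{J,\mu}$.
\end{remark}

\section{Branching rule from $U_q(\slh_{n+1})$ to $U_q(\slh_n)$}

In this section $\g=\mathfrak{sl}_{n+1}$ and $J=\{1,\dots,n-1\}$, with $n\ge2$.

\subsection{The embeddings $\Psi_\varepsilon$}

Write $[x,y]_c=xy-cyx$. The embeddings of \cite{Nk} preserve the degree and fix $E_j,F_j,t_j$ for $j\in J$. On the remaining generators they are given by
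\begin{gather*}
\Psi_{-1}(E_0)=[E_0,E_n]_{q^{-1}},\qquad\Psi_{-1}(F_0)=[F_n,F_0]_q,\\
\Psi_{1}(E_0)=[E_n,E_0]_{q^{-1}},\qquad\Psi_{1}(F_0)=[F_0,F_n]_q.
\end{gather*}

\begin{lemma}\label{psi}
The graded module $\Psi_{-1}^*V(\lambda)$ is isomorphic to the restriction of $V(\lambda)$ to $\U_J$. The module $\Psi_1^*V(\lambda)$ is isomorphic to its twist by the bar involution. Both isomorphisms preserve the summands indexed by $p$.
\end{lemma}

\begin{proof}
In Beck's isomorphism \cite{B}, $x^-_{1,1}=\pm T_{\omega_1}(F_1)$ and $x^+_{1,-1}=\pm T_{\omega_1}(E_1)$. Here $T_{\omega_1}=\tau T_n\cdots T_1$, and $\tau$ is the rotation $i\mapsto i+1$ of the affine diagram. Expanding gives, with a common sign,
\begin{gather*}
x^-_{1,1}=\pm t_1[\cdots[[E_0,E_n]_{q^{-1}},E_{n-1}]_{q^{-1}},\dots,E_2]_{q^{-1}},\\
x^+_{1,-1}=\pm[F_2,\dots,[F_{n-1},[F_n,F_0]_q]_q\cdots]_q\,t_1^{-1}.
\end{gather*}
The formulas for $\mathfrak{sl}_n$ are the same with the innermost bracket replaced by $E_0$ or $F_0$. These two elements and $U_q(\mathfrak{sl}_n)$ generate the quantum loop algebra of $\mathfrak{sl}_n$. So $\Psi_{-1}$ is the inclusion of $\U_J$, up to multiplying elements of degree $r$ by $(\pm1)^r$. This does not change the isomorphism class of a graded module.

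The bar involution fixes $E_i,F_i$ and inverts $q$ and $t_i$. Checking on generators gives $\overline{\Psi_1(x)}=(-q)^{\deg x}\Psi_{-1}(\overline x)$. Every extremal weight module has a compatible bar involution \cite[Section 8]{K1}. The semilinear bijection $\beta(v)=(-q)^{-\deg v}\,\overline v$ of $V(\lambda)$ preserves weights and satisfies $\beta(\Psi_1(x)v)=\Psi_{-1}(\overline x)\beta(v)$.
\end{proof}

Each extremal weight module is isomorphic to its bar twist. So it suffices to prove Theorems \ref{A} and \ref{B} for the restriction to $\U_J$, whose summands we denote by $M_p$.

\subsection{Some lemmas}

By Theorem \ref{qchar}(1), the $\ell$-weights of $V(\lambda)\otimes\F$ are indexed by tuples $\kappa=(\kappa_\nu)$ of Young diagrams. We write them as $\gamma_\kappa$; they are pairwise distinct. The box $(a,b)$ of $\kappa_\nu$ has the \textit{colour} $k=i_\nu+b-a$ and the \textit{label} $\sA_{k,q^{a+b-1}z_\nu}$.

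A \textit{full row} is the one-row diagram of length $n+1-i_\nu$. Its boxes have the colours $i_\nu,\dots,n$, and its last box is the only possible box of colour $n$ in $\kappa_\nu$. The only $J$-dominant weights of $W(\varpi_i)_z$ are $\varpi_i$ and $\varpi_i-(\alpha_i+\cdots+\alpha_n)$. They belong to the empty diagram and to the full row, whose $\ell$-weights are
\begin{equation}\label{two}
\sY_{i,z}\quad\text{and}\quad\sY_{i-1,qz}\sY^{-1}_{n,q^{n+2-i}z}.
\end{equation}
Call $\kappa$ \textit{dominant} if each $\kappa_\nu$ is empty or a full row.

All the eigenvalues $\gamma_\kappa(h_{i,s})$ lie in $\widetilde R$. For a prime $\fq$ of $\widetilde R$, write $\kappa\equiv\kappa'$ if $\gamma_\kappa$ and $\gamma_{\kappa'}$ agree modulo $\fq$.

\begin{lemma}\label{cong}
Let $\kappa$ be dominant and let $\fq$ be a prime of height one. There is a non-dominant $\kappa'\equiv\kappa$ if and only if $\fq=(z_{\nu'}-q^{j-i}z_\nu)$, where $\kappa_\nu$ is a full row, $\kappa_{\nu'}$ is empty, and $i=i_\nu<j=i_{\nu'}$. In that case the class of $\kappa$ is $\{\kappa,\kappa'\}$, and $\gamma_\kappa(h_{j-1,1})-\gamma_{\kappa'}(h_{j-1,1})$ generates $\fq$.
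\end{lemma}

\begin{proof}
We have $\kappa\equiv\kappa'$ exactly when the multisets of labels agree modulo $\fq$. Suppose that this holds and that $\kappa'\ne\kappa$. Since $\fq$ has height one, at most one pair $\{\nu,\nu'\}$ has $z_\nu/z_{\nu'}\in q^\Z$ modulo $\fq$. So there is such a pair, and $\kappa,\kappa'$ agree outside it.

The diagrams $\kappa_\nu,\kappa_{\nu'}$ are not both empty. If both were full rows, then $\kappa'_\nu$ and $\kappa'_{\nu'}$ would each have a box of colour $n$. They would contain the full rows, and counting boxes would give $\kappa'=\kappa$. So we may assume that $\kappa_\nu$ is a full row and $\kappa_{\nu'}$ is empty. Put $x=z_\nu$, $y=z_{\nu'}$, $i=i_\nu$ and $j=i_{\nu'}$. The available labels are $\sA_{k,q^{k-i+1}x}$ with $i\le k\le n$.

If the box of colour $n$ were in $\kappa'_\nu$, we would again have $\kappa'=\kappa$. So $\kappa'_{\nu'}$ contains its full row, with labels $\sA_{k,q^{k-j+1}y}$ for $j\le k\le n$. This forces $j\ge i$ and $y\equiv q^{j-i}x$. A second row in $\kappa'_{\nu'}$ would have the label $\sA_{j-1,q^{j-i+2}x}$, which is not available. Hence $\kappa'_{\nu'}$ is the full row and $\kappa'_\nu$ is a row of length $j-i$.

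Conversely, this $\kappa'$ is congruent to $\kappa$ when $y\equiv q^{j-i}x$, and it is dominant only if $j=i$. For $j>i$, the variables $\sY_{j-1,a}$ contribute $\sY_{j-1,q^{j-i+1}x}\sY^{-1}_{j-1,qy}$ to $\gamma_\kappa/\gamma_{\kappa'}$. So the difference of the eigenvalues of $h_{j-1,1}$ is $-q(y-q^{j-i}x)$.
\end{proof}

\begin{lemma}\label{cyc}
For each weight $\mu$, the module $\Hom_{R_\lambda}(V(\lambda)_\mu,R_\lambda)$ is cyclic over $\U^0\otimes_\K R_\lambda$.
\end{lemma}

\begin{proof}
By the Frenkel--Kac construction \cite{FK}, a nonzero $\mathfrak h$-weight space of a level-one integrable irreducible module is an irreducible Fock module over the Heisenberg subalgebra. Its vectors killed by $t\mathfrak h[t]$ form a line. By Theorem \ref{cl}(3), the $t\mathfrak h[t]$-invariants of $W_\loc(\lambda)_\mu$ have dimension at most one, and so do the coinvariants of its dual.

By Lemma \ref{lattice}, this dual is the reduction modulo $\mathfrak m$ of the graded free module $L_\mu^\vee=\Hom_{R^+_\A}(L_\mu,R^+_\A)$. Nakayama's lemma shows that $L^\vee_\mu$ is cyclic over $R^+_\A[h_{i,s}\mid i\in I,\ s>0]$. Extending scalars to $R_\lambda$ proves the lemma.
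\end{proof}

\subsection{The successive quotients}

For $\bp\in\mathcal P(\lambda)$ put $\mu_\bp=\lambda-\sum_ip_i(\alpha_i+\cdots+\alpha_n)$ and $N_\bp=N_{\mu_\bp}$. The restriction of $\mu_\bp$ to $\g_J$ is $\sum_{j\in J}(m_j-p_j+p_{j+1})\varpi'_j$.

Fix decompositions $Z_i=X_i\sqcup X'_i$ with $|X_i|=p_i$. Let $B_\bp\subset\widetilde R$ be the ring of Laurent polynomials symmetric in each $X_i$ and each $X'_i$, and let $B_\bp^+$ be its subring of polynomials. Let $\gamma_\bp$ be the $\ell$-weight of the dominant tuple whose full rows belong to the variables in $\bigcup_iX_i$. The dominant tuples of weight $\mu_\bp$ give the $\prod_i\binom{m_i}{p_i}$ conjugates of $\gamma_\bp$ under $\prod_i\mathfrak S(Z_i)$.

\begin{proposition}\label{Bp}
For $J$-dominant $\mu$, we have $N_\mu=0$ unless $\mu=\mu_\bp$ for some $\bp\in\mathcal P(\lambda)$. The $\ell$-weights of $N_\bp\otimes\F$ are all the conjugates of $\gamma_\bp$. The algebra generated by $\U^0$ and $R_\lambda$ on $N_\bp$ is identified with $B_\bp$ by $\gamma_\bp$, and $N_\bp$ is free over it on one element $v_\bp$ of degree zero. The ring $R_{J,\mu_\bp}$ acts as the ring of Laurent polynomials symmetric in each of the sets $X'_j\cup qX_{j+1}$ $(j\in J)$.
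\end{proposition}

\begin{proof}
By Lemma \ref{dom}, only dominant tuples occur in $N_\mu\otimes\F$. This proves the first assertion, and it shows that $c_{\mu_\bp}\le\prod_i\binom{m_i}{p_i}$. On the other hand,
\[
\sum_\bp d_J(\mu_\bp)\prod_i\binom{m_i}{p_i}=\prod_i\left(\binom ni+\binom n{i-1}\right)^{m_i}=d(\lambda).
\]
Since \eqref{count} is an equality, all the conjugates of $\gamma_\bp$ occur.

The algebra in question acts faithfully and diagonally on $N_\bp\otimes\F$, with conjugate eigenvalues. So $\gamma_\bp$ embeds it in $\widetilde R$. By \eqref{two}, the image of $sh_{j,s}/[s]_j$ is
\[
\pi_s(X'_j)+q^s\pi_s(X_{j+1})\quad(j<n),\qquad\pi_s(X'_n)-\sum_{i=1}^nq^{s(n+2-i)}\pi_s(X_i)\quad(j=n).
\]
This proves the last assertion. Put $\xi_i=\pi_s(X_i)$. Modulo the $\pi_s(Z_i)$, these elements are the linear forms $-\xi_j+q^s\xi_{j+1}$ and $-\xi_n-\sum_iq^{s(n+2-i)}\xi_i$. The forms are independent because $1+\sum_iq^{s(2n+2-2i)}\ne0$. So the image contains all $\pi_s(X_i)$ and $\pi_s(X'_i)$, and it equals $B_\bp$.

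In the same way, $R_\lambda^+$ and the $h_{i,s}$ with $s>0$ generate $B_\bp^+$. Thus $N^+_{\mu_\bp}$ is a finite graded Cohen--Macaulay module of dimension $m$ over the polynomial ring $B^+_\bp$, and so it is free. Comparing ranks over $R^+_\lambda$ shows that its rank is one.

The degree zero part of $W_\loc(\lambda)$ is the irreducible $\g$-module of highest weight $\lambda$. It has a $\g_J$-highest vector of weight $\mu_\bp$, by the classical branching rule. By Proposition \ref{filt}, the generator has degree zero. Inverting $z_1\cdots z_m$ completes the proof.
\end{proof}

\begin{theorem}\label{layers}
The nonzero quotients of the filtration $(F_k\cap M_p)$ of $M_p$ are
\[
V_J(\mu_\bp)\otimes_{R_{J,\mu_\bp}}B_\bp\qquad(\bp\in\mathcal P(\lambda),\ |\bp|=p).
\]
As a graded $\U_J$-module, this quotient is isomorphic to \eqref{layer}.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{filt} and \ref{Bp}. For the second, write $B_\bp$ as the tensor product of the rings attached to $X_1$, to $X'_n$, and to the pairs $(X'_j,X_{j+1})$ with $j\in J$. The first two are $\Lambda_{p_1}$ and $\Lambda_{m_n-p_n}$. The ring attached to $(X'_j,X_{j+1})$ is free over the symmetric Laurent polynomials in $X'_j\cup qX_{j+1}$, with a homogeneous basis spanning a copy of $G(p_{j+1},m_j-p_j)$.
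\end{proof}

\subsection{Singular vectors}

Let $S_\bp$ be the space of $J$-singular vectors in $V(\lambda)_{\mu_\bp}$. By \eqref{dr} it is a $(\U^0,R_\lambda)$-bimodule. By Lemma \ref{dom}, there are no $J$-singular vectors of other weights. Recall the element $\rho_\bp\in B_\bp$ from \eqref{res}.

\begin{theorem}\label{sing}
The natural map $S_\bp\to N_\bp=B_\bp v_\bp$ is injective, and its image is $\rho_\bp B_\bp v_\bp$.
\end{theorem}

\begin{proof}
Put $M=V(\lambda)_{\mu_\bp}$, a projective $R_\lambda$-module. Write $M\otimes\F=E\oplus E'$, where $E$ and $E'$ are the sums of the eigenlines of the dominant and of the non-dominant tuples. By Proposition \ref{Bp}, $E'$ is the kernel of the map to $N_\bp\otimes\F$.

Lemma \ref{dom} gives $S_\bp\otimes\F\subset E$. The reverse inclusion follows from Theorem \ref{qchar}(2), because the only removable boxes of a dominant tuple have colour $n$. So $S_\bp\to N_\bp$ is injective. Since $M/S_\bp$ is torsion-free and $\widetilde R$ is free over $R_\lambda$, we also have $S_\bp\otimes\widetilde R=(M\otimes\widetilde R)\cap E$.

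Let $\fq\subset\widetilde R$ be a prime of height one, and put $\mathcal O=\widetilde R_\fq$. By the Chinese remainder theorem, $M\otimes_{R_\lambda}\mathcal O$ is a direct sum of \textit{blocks}, one for each class of tuples modulo $\fq$. The same holds for $N_\bp\otimes_{R_\lambda}\mathcal O$, compatibly.

\textit{The image contains $\rho_\bp B_\bp v_\bp$.} Let $\Theta$ be the operator that is zero on $E'$ and acts as $\rho_\bp$ on $E\cong N_\bp\otimes\F$. Its eigenvalue $\rho_\kappa$ on the line of a dominant tuple $\kappa$ is the corresponding conjugate of $\rho_\bp$. We claim that $\Theta$ preserves each block.

On a block without dominant tuples, $\Theta$ is zero. On a block with only dominant tuples, it agrees with any element of $\U^0\otimes_\K R_\lambda$ that acts on $N_\bp$ as $\rho_\bp$. By Lemma \ref{cong}, any other block belongs to a class $\{\kappa,\kappa'\}$, and $\rho_\kappa\in\fq$. With $h=h_{j-1,1}$ as in that lemma, $\Theta$ acts on the block as
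\[
\frac{\rho_\kappa}{\gamma_\kappa(h)-\gamma_{\kappa'}(h)}\,\bigl(h-\gamma_{\kappa'}(h)\bigr),
\]
and the fraction lies in $\mathcal O$. This proves the claim.

Since $\fq$ is arbitrary and $\widetilde R$ is normal, $\Theta$ preserves $M\otimes\widetilde R$. It therefore maps this module into $S_\bp\otimes\widetilde R$. Hence the image of $S_\bp\otimes\widetilde R$ contains $\rho_\bp N_\bp\otimes\widetilde R$, and the inclusion follows by faithful flatness.

\textit{The image is contained in $\rho_\bp B_\bp v_\bp$.} Let $w\in S_\bp$ have image $bv_\bp$, and let $\fq$ be generated by one of the linear factors of $\rho_\bp$. By Lemma \ref{cong}, the block $M'$ containing $\gamma_\bp$ has rank two. Its second $\ell$-weight $\gamma'$ belongs to a non-dominant tuple. The corresponding block $N''$ of $N_\bp\otimes_{R_\lambda}\mathcal O$ is free of rank one over $\mathcal O$, on the component of $v_\bp$.

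Suppose that $b\notin\fq$. The component of $w$ in $M'$ is a $\gamma_\bp$-eigenvector, and it maps to a generator of $N''$. The kernel of $M'\to N''$ is generated by a $\gamma'$-eigenvector. These two vectors form a basis of $M'$. Since $\gamma_\bp$ and $\gamma'$ agree modulo $\fq$, the algebra $\U^0$ acts by scalars on the two-dimensional space $M'/\fq M'$. But the dual of this space is cyclic by Lemma \ref{cyc}, a contradiction.

So $b$ is divisible by every linear factor of $\rho_\bp$. These factors are pairwise non-associate, so $b/\rho_\bp\in\widetilde R$. This quotient has the symmetry required of an element of $B_\bp$.
\end{proof}

\begin{corollary}
The $\U_J$-submodule of $V(\lambda)$ generated by all $J$-singular vectors is
\[
\bigoplus_{\bp\in\mathcal P(\lambda)}V_J(\mu_\bp)\otimes_{R_{J,\mu_\bp}}S_\bp .
\]
Here $S_\bp\cong B_\bp$, with a generator of degree $\sum_{i<j}p_i(m_j-p_j)$. The quotient of $V(\lambda)$ by this submodule is filtered by the modules $V_J(\mu_\bp)\otimes_{R_{J,\mu_\bp}}B_\bp/(\rho_\bp)$.
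\end{corollary}

\begin{proof}
Let $\mu_\bp=\mu_k$. The map $V_J(\mu_\bp)\otimes S_\bp\to F_k\to F_k/F_{k-1}$ is induced by $S_\bp\hookrightarrow N_\bp$. It is injective because $V_J(\mu_\bp)$ is free over $R_{J,\mu_\bp}$. The assertions follow by induction on $k$ and Theorem \ref{sing}.
\end{proof}

\subsection{The splitting criterion}

\begin{theorem}\label{split}
For $0\le p\le m$ the following conditions are equivalent.
\begin{enumerate}
\item $M_p$ is a direct sum of extremal weight modules of $\U_J$.
\item $M_p$ is generated over $\U_J$ by its $J$-singular vectors.
\item $p\in\{0,m\}$, or $\lambda$ is a multiple of a fundamental weight.
\end{enumerate}
In particular, $V(\lambda)$ is a direct sum of extremal weight modules of $\U_J$ if and only if $\lambda$ is a multiple of a fundamental weight.
\end{theorem}

\begin{proof}
Theorem \ref{known}(1) shows that (1) implies (2). Under (3) there is only one $\bp$ with $|\bp|=p$, so Theorem \ref{layers} gives (1).

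Assume (2). By the triangular decomposition, $M_p$ is spanned by its $J$-singular vectors and $\sum_{j\in J,\,r}x^-_{j,r}M_p$. So $S_\bp\to N_\bp$ is surjective whenever $|\bp|=p$, and $\rho_\bp$ is a unit by Theorem \ref{sing}. Suppose that (3) fails. Then there are $i<j$ with $m_i,m_j>0$, and $0<p<m$. We can choose $\bp$ with $|\bp|=p$, $p_i>0$ and $p_j<m_j$. For this $\bp$ the polynomial $\rho_\bp$ is not a unit, a contradiction.

Finally, if $V(\lambda)$ is a direct sum of extremal weight modules, it is generated by $J$-singular vectors, and so is each summand $M_p$. If $\lambda$ is not a multiple of a fundamental weight, this fails for $p=1$.
\end{proof}

\begin{remark}
The smallest new case is $n=2$ and $\lambda=\varpi_1+\varpi_2$. Here we obtain a non-split sequence of $U_q(\slh_2)$-modules
\[
0\to V(2\varpi'_1)\oplus V(2\varpi'_1+\delta)\to M_1\to\K[x^{\pm1},y^{\pm1}]\to0.
\]
The elements of the quotient that lift to singular vectors are the multiples of $y-qx$.
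\end{remark}

\section{Branching rule in arbitrary type}

We return to an arbitrary simple Lie algebra $\g$ and fix $\emptyset\ne J\subsetneq I$.

\subsection{A necessary condition}

Call $\xi\in P$ \textit{small} if its restriction to $\g_J$ lies in the convex hull of the $W_J$-orbit of a fundamental weight of $\g_J$. These convex hulls contain $0$.

\begin{lemma}\label{small}
If the $\U_J$-module $V(\varpi_i)$ has an extremal filtration, then every weight in $W\varpi_i$ is small.
\end{lemma}

\begin{proof}
The module $V(\varpi_i)$ is finitely generated over $\K[z^{\pm1}]$, so it is finite-dimensional in each degree. If $|\mu|_J\ge2$, then the degree zero part of $R_{J,\mu}\cong V_J(\mu)_\mu$ is infinite-dimensional. Hence only modules $V_J(\mu)$ with $|\mu|_J\le1$ occur in the filtration. Now apply Theorem \ref{known}(1) to them.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{class}
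The following conditions are equivalent.
\begin{enumerate}
\item The $\U_J$-module $V(\lambda)$ has an extremal filtration for every $\lambda\in P_+$.
\item The $\U_J$-module $V(\varpi_i)$ has an extremal filtration for every $i\in I$.
\item Either $\g$ is of type $A_n$ and $J$ is connected, or $\g$ is of type $C_n$ and $J=\{k,\dots,n\}$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Then $J$ is reached from $I$ by deleting one end node at a time. Each step is a basic pair, up to the diagram automorphism in type $A$. Applying Corollary \ref{basic} at each step and refining the filtration gives (1). Clearly (1) implies (2).

Assume (2), so that all weights in $\bigcup_iW\varpi_i$ are small. Suppose first that $J$ is disconnected. Choose a shortest path in the Dynkin diagram between two different components of $J$. Its interior nodes $k_1,\dots,k_l$ lie outside $J$, and $l\ge1$. We have
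\[
\xi=s_{k_l}\cdots s_{k_1}\varpi_{k_1}=\varpi_{k_1}-\sum_{a=1}^l b_a\alpha_{k_a}\qquad\text{with all }b_a>0.
\]
So $\xi$ pairs positively with the simple coroots at both ends of the path. A small weight vanishes on all components of $J$ but one, so this is impossible. Hence $J$ is connected.

For a root $\beta$, let $e(\beta)=\max_{w,i}\langle w\beta^\vee,\varpi_i\rangle$. This is the largest coefficient of a simple coroot in an element of $W\beta^\vee$. For a root $\beta$ of $\g_J$, define $e_J(\beta)$ in the same way using $\g_J$. Smallness gives $e(\beta)\le e_J(\beta)$. The values of $e$ are as follows.
\[
\begin{array}{c|ccccccccc}
\text{type}&A_n&B_n\ (n\ge3)&C_n&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\\hline
\beta\text{ long}&1&2&1&2&3&4&6&3&2\\
\beta\text{ short}&-&2&2&-&-&-&-&4&3
\end{array}
\]
The inequality excludes every connected proper subdiagram in the exceptional types. It also excludes every subdiagram of type $A$ in $B_n$ and $D_n$, and every subdiagram of $C_n$ not containing the node $n$. Besides the pairs in (3), it remains to exclude $(B_n,B_k)$ with $2\le k<n$ and $(D_n,D_k)$ with $4\le k<n$.

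For these we use the standard coordinates $\epsilon_1,\dots,\epsilon_n$ and the $\ell^1$-norm on the last $k$ of them, which is $W_J$-invariant. In type $B$, the weight $\epsilon_{n-k+1}+\cdots+\epsilon_n\in W\varpi_k$ has norm $k$. The fundamental weights of $B_k$ have norm at most $\max(k-1,k/2)<k$. In type $D$, the weight $\epsilon_{n-k+1}+\cdots+\epsilon_{n-1}\in W\varpi_{k-1}$ has norm $k-1$. The fundamental weights of $D_k$ have norm at most $\max(k-2,k/2)<k-1$. Neither weight is small, and (3) follows.
\end{proof}

\end{document}
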